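# AdS₆/CFT₅ with O7⁻-planes and mutually non-local 7-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type IIB AdS₆ solutions are shown to exist for 5-brane junctions on an O7⁻-plane with fewer than four D7-branes, including an isolated O7⁻. The orientifold splits into mutually non-local 7-branes, and the solutions are smooth away from the brane sources. They are obtained from a real Monge–Ampère equation on the grid polygon of the junction, which also fixes the positions of the 7-branes. The $S^5$ free energy is expressed as an integral over the polygon and shown to be monotonic along two classes of RG flows. For a family of $USp$ quivers with large ranks it agrees with the zero-instanton localization formula up to exponentially small terms.

## 1 Introduction

Five-dimensional superconformal field theories (SCFTs) have no known Lagrangian, and much of what is understood about them comes from string theory. A broad class lives at junctions of $(p,q)$ 5-branes in Type IIB, possibly with 7-branes and orientifold planes [1, 2]. For large 5-brane charges the near-horizon geometry is AdS₆×S² warped over a Riemann surface $\Sigma$ [3, 4], and 7-branes appear as punctures on $\Sigma$ [5].

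The known solutions allow only special 7-brane configurations. In [5] all 7-branes are mutually local. Uhlemann [6] added a puncture with monodromy $-T^j$, describing an O7⁻ with $j+4$ D7-branes, and found that regularity requires $j\ge0$. The cases $j=-4,\dots,-1$, among them the O7⁻ on its own, were left open. Single punctures of type $E_{6,7,8}$ and $H_{0,1,2}$ were later obtained from quotients [7], and the recent study of the allowed topologies in [8] assumes commuting monodromies. No regular solution with non-commuting monodromies appears to be known.

This paper settles the four remaining values of $j$. A regular solution is shown to exist for every junction whose grid polygon is convex and surrounds the orientifold. In place of one puncture it has two or three, with non-commuting monodromies. Their types are those of the singular fibers of massless $SU(2)$ gauge theory with $j+4$ flavors [9], so that Sen's resolution of the orientifold [10] is realized with full backreaction. The solutions are not given in closed form. They are characterized by a minimum principle, which is enough to compare and estimate their free energies.

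Several ingredients come from other settings. The linearization of the two-dimensional Monge–Ampère equation is classical [11], and the resulting harmonic function is closely related to the electrostatic potentials of [12, 13]. Without 7-branes, the same equation on a polygon governs the surface tension of dimer models [14]. It has been studied on affine manifolds with singular points in mirror symmetry [15]. Polygons with movable singular points go back to [16] and were applied to brane webs in [17]. The concavity condition imposed below is modeled on the one for cluster varieties in [18].

The solutions are constructed in sec. 2, and the dual SCFTs are identified in sec. 3. Free energies are treated in sec. 4, and sec. 5 contains a discussion. The facts on concave functions that are needed are collected in the appendix.

## 2 AdS₆ solutions with O7⁻ planes

The local solutions of [3] depend on two locally holomorphic functions $\mathcal A_\pm$ on $\Sigma$, through

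$$
\kappa^2=|\partial_w\mathcal A_-|^2-|\partial_w\mathcal A_+|^2,\qquad
\partial_w\mathcal G=(\bar{\mathcal A}_+-\mathcal A_-)\partial_w\mathcal A_++(\mathcal A_+-\bar{\mathcal A}_-)\partial_w\mathcal A_- . \tag{2.1}
$$

With $\mathcal T^2=1+2|\partial_w\mathcal G|^2/(3\kappa^2\mathcal G)$, the Einstein-frame metric is

$$
ds^2=\sqrt{6\mathcal G\mathcal T}\,ds^2_{AdS_6}+\tfrac19\sqrt{6\mathcal G}\,\mathcal T^{-3/2}ds^2_{S^2}+\frac{4\kappa^2\mathcal T^{1/2}}{\sqrt{6\mathcal G}}|dw|^2 . \tag{2.2}
$$

The two-form and axion-dilaton follow from the same data [3, 6]. A solution will be called regular if it meets three conditions.

- **(R1)** $\Sigma$ is a disc, $\kappa^2$ and $\mathcal G$ are single-valued and positive in its interior, and all monodromies are in $SL(2,\mathbb Z)$.
- **(R2)** On $\partial\Sigma$ one has $\kappa^2=\mathcal G=0$ and $\partial\mathcal A_-=-\overline{\partial\mathcal A_+}$. The differentials are analytic there except for simple poles with residues $\frac34\alpha'(\pm q+ip)$.
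- **(R3)** Near each puncture, up to duality and gauge transformations, $w=\mathcal A_+-\mathcal A_-$ is a coordinate centered on the puncture, and $\mathcal A_\pm-\frac{n}{4\pi}w\ln w$ are holomorphic.

By the local analyses in [4, 5], the geometry is then smooth except for a stack of $(p,q)$ 5-branes at each pole and a stack of $n$ 7-branes at each puncture.

### 2.1 Strategy

Near a single puncture with monodromy $-T^j$, $\kappa^2$ is proportional to $-j\ln|w|$, which is negative for $j<0$. The puncture therefore has to split. The ansatz of [5] cannot describe this, since it relies on a direction in charge space preserved by all monodromies.

Real coordinates on $\Sigma$ will be used instead, in which duality transformations are linear changes of coordinates and $\Sigma$ is the grid polygon. The function $\mathcal G$ then solves a Monge–Ampère equation. A 7-brane is a singular point that can slide along a ray, as in a Hanany–Witten move. The solution is found as the smallest supersolution that is concave for all positions of the 7-branes, and each 7-brane turns out to sit where $\mathcal G$ is largest along its ray.

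### 2.2 Monge–Ampère form of the solutions

Let $G(x,z)$ be a smooth concave solution of

$$
\det D^2G=G_{xx}G_{zz}-G_{xz}^2=1 . \tag{2.3}
$$

Its Legendre transform in $x$ satisfies

$$
V(\lambda,z)=\max_x\,(G-\lambda x),\qquad V_\lambda=-x,\quad V_z=G_z,\quad V_{\lambda\lambda}=-V_{zz}=-1/G_{xx}>0 . \tag{2.4}
$$

So $V$ is harmonic, and $b=2i\partial_\zeta V$ is holomorphic in $\zeta=\lambda+iz$. Define

$$
\mathcal A_\pm=c\,(\pm\zeta+ib),\qquad \zeta=G_x+iz,\qquad b=G_z-ix,\qquad c=\tfrac{3\pi}{4}\alpha' . \tag{2.5}
$$

Inserting $\bar{\mathcal A}_+-\mathcal A_-=2c(G_x-iG_z)$, $\partial\zeta=2i\,\partial z$ and $\partial b=-2i\,\partial x$ into (2.1) gives, in the coordinate $\zeta$,

$$
\kappa^2=4c^2V_{\lambda\lambda},\qquad \mathcal G=8c^2G . \tag{2.6}
$$

Under a unimodular linear change of $(x,z)$, the pair $(b,\zeta)$ transforms as a doublet, like its imaginary part $(-x,z)$. This is the action of the duality group. Translations of $(x,z)$ are gauge transformations of the two-form. A solution of (2.3) on a surface with $SL(2,\mathbb Z)$ transition functions thus defines a complex structure and a supergravity solution.

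The metric $h=-D^2G$ is conformal to $|d\zeta|^2$. Its Laplacian is $h^{ij}\partial_i\partial_j$, since $\det h=1$ and the cofactor matrix is divergence free. The inequality of arithmetic and geometric means then gives a comparison property.

**(P1)** If $u$ is concave and $\det D^2u\ge1$ almost everywhere, then $h^{ij}\partial_i\partial_ju\le-2$, and $u-G$ is superharmonic.

### 2.3 Polygons and 7-brane charges

From now on $-4\le j\le-1$ and $T(x,z)=(x+z,z)$. The grid diagram of a junction on the orientifold is

$$
P=\{0\le z\le K,\ a_-(z)\le x\le a_+(z)\},\qquad (x,0)\sim(-x,0). \tag{2.7}
$$

Here $a_+$ and $-a_-$ are concave and piecewise linear, with $a_+(0)=-a_-(0)>0$. The glued segment $z=0$ will be called the *seam* and the origin the *tip*. The *seam chart* is the identity near $(-x,0)$ and $-T^j$ near $(x,0)$, for $x>0$. The polygon is required to be convex in this chart as well. With $N(z)=a_+-a_-$, this means $N'(0)\le-j$.

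An edge with counterclockwise edge vector $(-p,q)$ represents external $(p,q)$ 5-branes. If $N'(0)=-j$, the two edges meeting at the seam count as one.

A concave function $u$ on $P$ that is $C^1$ up to the seam is concave in the seam chart if

$$
u_z(x,0)+u_z(-x,0)\le-j\,|u_x(x,0)| . \tag{2.8}
$$

Equality holds when $u$ is differentiable in that chart.

The possible 7-branes are labeled by $k\in\mathbb Z$. Each has a ray from the tip, with direction $r_k$, and a multiplicity $n_k$. For $r_k=(x,z)$ the charge is $[p,q]=[-x,z]$.

| $j$ | $r_k$ | $n_k$ | $d$ |
|---|---|---|---|
| $-4$ | $(2k+1,1)$ | $1$ | $2$ |
| $-3$ | $(k,1)$ | $1$ | $3$ |
| $-2$ | $(k,1)$ | $2$ | $2$ |
| $-1$ | $(k/2,1)$ for even $k$, $(k,2)$ for odd $k$ | $4$ for even $k$, $1$ for odd $k$ | $2$ |

In all cases $r_{k+d}=T^{-j}r_k$ and $n_{k+d}=n_k$. The shears $S_kv=v-n_k\det(v,r_k)\,r_k$ obey

$$
S_{k+1}\cdots S_{k+d}=-T^j . \tag{2.9}
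$$

For $j=-4,-3,-2,-1$, respectively, this is verified for one value of $k$ by multiplying out

$$
\begin{pmatrix}2&1\\-1&0\end{pmatrix}\!\begin{pmatrix}0&1\\-1&2\end{pmatrix},\quad
\begin{pmatrix}2&1\\-1&0\end{pmatrix}\!\begin{pmatrix}1&0\\-1&1\end{pmatrix}\!\begin{pmatrix}0&1\\-1&2\end{pmatrix},\quad
\begin{pmatrix}1&0\\-2&1\end{pmatrix}\!\begin{pmatrix}-1&2\\-2&3\end{pmatrix},\quad
\begin{pmatrix}1&0\\-4&1\end{pmatrix}\!\begin{pmatrix}-1&1\\-4&3\end{pmatrix}.
$$

The other values of $k$ follow from $S_{k+d}=T^{-j}S_kT^j$.

Near ray $k$, choose $SL(2,\mathbb Z)$ coordinates $(t,s)$ in which the ray is $s=0$, $t>0$. Write $s_+=\max(s,0)$ and consider the charts $(t_\nu,s)$ with $t_\nu=t-\nu s_+$. The chart $\nu=0$ is called *straight* and the chart $\nu=n_k$ *sheared*.

**(P2)** Let $u$ be concave in chart $\nu$. Where $u$ is non-decreasing along the ray, it is concave in every chart $\nu'<\nu$. Where it is non-increasing, it is concave in every chart $\nu'>\nu$.

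Indeed, a supporting function $\lambda t_\nu+\beta s=\lambda t_{\nu'}+\beta s-\lambda(\nu-\nu')s_+$ is concave in chart $\nu'$ if $\lambda(\nu-\nu')\ge0$. So $u$ has a local supporting plane at every point in that chart too.

Finally, each set of $d$ consecutive rays defines a *frame chart* $\Phi_k$. It is the identity to the left of $r_{k+1}$, it is $S_{k+1}$ on the next sector, $S_{k+1}S_{k+2}$ on the one after, and so on. By (2.9) it is $-T^j$ to the right of $r_{k+d}$. Thus $\Phi_k$ is sheared on these $d$ rays, straight on all others, and a seam chart on the seam. Moreover,

$$
\Phi_k(r_{k+d})=-\Phi_k(r_k),\qquad \Phi_k(r_{k+d+1})=-\Phi_k(r_{k+1}). \tag{2.10}
$$

The region between $r_{k+1}$ and $r_{k+d}$ consists of at most two sectors, each with image of angle less than $\pi$. It is therefore mapped onto the convex cone $W_k$ spanned by $r_{k+1}$ and $-r_k$, and $\Phi_k$ maps a neighborhood of the tip homeomorphically onto a neighborhood of the origin. All other rays are mapped into $-W_k$, and the seam into its interior. The open cone of covectors that are positive on $W_k\setminus\{0\}$ is denoted by $C_k$.

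### 2.4 Solutions with O7⁻ plane

The main result is the following.

*For each $j=-4,\dots,-1$ and each polygon $P$ as above, there is a continuous function $G$ on $P$ that vanishes on $\partial P$, and there are $d$ interior points, the nodes, with the properties below. The nodes lie on $d$ consecutive rays, and at most one of them is at the tip.*

*(a) Away from the nodes $G$ is a smooth concave solution of (2.3). This holds in the sheared chart between the tip and each node, in the frame chart of the $d$ rays at the tip, and in the straight or seam chart elsewhere.*

*(b) Near the node on ray $k$, $\zeta=G_t+is$ is a coordinate centered on the node. The Legendre transform of $G$ in $t$, with $t$ measured from the node, is*

$$
V=V^{(n_k)}(\zeta)+\text{harmonic},\qquad V^{(n)}(\zeta)=-\frac{n}{4\pi}\,{\rm Re}\big[\zeta^2\ln(-\zeta)\big]. \tag{2.11}
$$

*(c) The functions (2.5) define a regular solution. It has one 5-brane pole for each edge of $P$, with the charges of that edge, and a stack of $n_k$ 7-branes at the node on ray $k$.*

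*No other function vanishing on $\partial P$ satisfies (a) and (b), for any choice of nodes.*

The proof takes up the rest of this section. A continuous function $u\ge0$ on $P$ will be called *admissible* if

- it is concave on the polygon (2.7), in the seam chart along the seam, and in the sheared chart along every ray;
- $\det D^2u\ge1$ almost everywhere.

By continuity such a function is concave near the tip in every frame chart. It is strictly concave by fact (M3) of app. A.1. An admissible function vanishing on $\partial P$ is given in app. A.2. Define

$$
G=\inf\{u:\ u\text{ admissible}\}. \tag{2.12}
$$

The minimum of two admissible functions is admissible. Bounded concave functions are locally uniformly Lipschitz, so $G$ is the locally uniform limit of a decreasing admissible sequence. By (M1) it is admissible, and it vanishes on $\partial P$.

Let $g(v)$ be the one-sided derivative of $G$ at the tip in the direction $v$. It is concave and homogeneous in each frame chart, so (2.10) gives $g(r_k)+g(r_{k+d})\le0$. Hence the open interval

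$$
I=\{x:\ g(x,1)>0\} \tag{2.13}
$$

contains the slopes $x/z$ of at most $d$ rays. These rays will be called *active*. On each active ray $G$ has a unique maximum, which is its node. On all other rays $G$ decreases.

Now take an interior point other than the tip and these nodes, and a small disc around it in the chart named in (a). Inside the disc, replace $G$ by the solution of the Dirichlet problem for (2.3). By (M2) the new function is concave in that chart and not larger than $G$.

It is concave along every ray and unchanged near the tip and the nodes, so it increases and decreases on the same parts of the rays as $G$. By (P2) it is admissible, and by (2.12) it equals $G$. This proves (a) away from the tip.

### 2.5 Behavior at the punctures

The minimality of $G$ also excludes corners. Recall that a supergradient is the slope of a supporting plane. Consider a point, a chart and an open convex set $U$ of covectors, of one of three types:

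- a point on a ray, the sheared chart, and the covectors with positive $t$-component;
- a point on a ray, the straight chart, and the covectors with negative $t$-component;
- the tip, a frame chart $\Phi_k$, and $U=C_k$.

By (P2), a function that is concave in the chart and has gradient in $U$ meets all concavity conditions near the point. In the third case this is because it increases along the rays in $W_k$ and decreases along those in $-W_k$.

**(P3)** If $G$ has a supergradient in $U$ at the point, then it has no other supergradient there.

Otherwise $U$ would contain a segment of supergradients. Then app. A.3 provides a concave quadratic $\psi$ on a small box, with $\det D^2\psi=1$ and gradient in $U$, which lies below $G$ at the point and above $G$ on the boundary of the box. Replacing $G$ by $\min(G,\psi)$ in the box would contradict (2.12).

If $G$ had a corner along the ray at a node, the $t$-components of its supergradients would fill an interval containing zero, in both charts. This is excluded by (P3). So $G_t$ exists and vanishes at the node. By strict concavity in $t$, the map $\zeta=G_t+is$ is a homeomorphism onto a neighborhood of zero.

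The Legendre transform $V$ in the straight chart is continuous, and it is harmonic off the half-line $s=0$, $\lambda\ge0$. In the sheared chart the Legendre transform is $V+n_k\lambda s_+$, which is harmonic across $s=0$, $\lambda>0$. Therefore

$$
\Delta V=-n_k\,\lambda_+\,\delta(s)\qquad\text{for }\zeta\ne0 . \tag{2.14}
$$

The function $V^{(n_k)}$ solves the same equation, and an isolated singularity of a bounded harmonic function is removable. This proves (b). It follows that

$$
b=\frac{n_k}{2\pi i}\,\zeta\ln(-\zeta)+\text{holomorphic}. \tag{2.15}
$$

Since $\mathcal A_+-\mathcal A_-=2c\zeta$, this is condition (R3).

### 2.6 Behavior at the tip

It remains to show that there are always $d$ nodes. Four cases have to be considered, of which the last two will be excluded.

**There are $d$ active rays.** Make the replacement of sec. 2.4 on a small disc around the tip, in the frame chart of these rays. The new function is smooth at the tip and still increases along the active rays up to their nodes. Its gradient at the tip is thus in $C_k$, and it decreases along all other rays. It is therefore admissible and equal to $G$, which completes (a).

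**There are $d-1$ active rays**, say $r_{k+1},\dots,r_{k+d-1}$. Suppose $g(r_k)<0$. In the chart $\Phi_k$ there is then a supergradient that is negative on $r_k$, and hence positive on $\Phi_k(r_{k+d})$ by (2.10). It is also positive on $r_{k+1}$, as every supergradient is, so it lies in $C_k$. By (P3), $G$ is differentiable at the tip and $g(r_{k+d})>0$, a contradiction. The same argument in $\Phi_{k-1}$ excludes $g(r_{k+d})<0$.

Thus $g(r_k)=g(r_{k+d})=0$. In $\Phi_k$ these two rays form one line, along which $G$ has vanishing derivative at the tip. Near the tip, $G$ is smooth in $\Phi_k$ except on ray $k+d$, where it is smooth once the shear is undone. This is exactly the situation that led to (2.14). The tip is the remaining node, with multiplicity $n_{k+d}$.

**$I$ is non-empty and there are at most $d-2$ active rays.** Then $I$ lies between the slopes of $r_{k+1}$ and $r_{k+d}$ for some $k$, and $g\le0$ on both rays. Let $(\alpha,\beta)$ be the values of a supergradient on these two generators of $W_k$. Since $g$ is positive somewhere inside $W_k$, a fixed combination of $\alpha$ and $\beta$ with positive coefficients is positive for all supergradients. One supergradient has $\alpha\le0$ and another has $\beta\le0$. The segment joining them contains a point with $\alpha=\beta>0$, contradicting (P3).

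**$I$ is empty.** Then $g\le0$, the tip is the maximum of $G$, and $G$ is smooth away from the tip with no shears. Let $V$ be the Legendre transform in $x$, which is harmonic for small $\zeta$ with $z>0$. Set $\mu=-g(1,0)\ge0$.

If $\mu=0$, extend $V$ by $V(-\zeta)=V(\zeta)$. Equality in (2.8) gives $\Delta V=-j|\lambda|\delta(z)$ for $\zeta\neq0$. As before, $V$ differs from $V^{(j)}(\zeta)+V^{(j)}(-\zeta)$ by a harmonic function, so

$$
V_{\lambda\lambda}=-\frac j\pi\ln|\zeta|+O(1). \tag{2.16}
$$

For $j<0$ this contradicts the convexity of $V$ in $\lambda$. It is the obstruction met in [6].

If $\mu>0$, then $V(\lambda,0)$ is constant for $|\lambda|\le\mu$. By Schwarz reflection, $f(\lambda)=V_z(\lambda,0)$ is smooth near $\lambda=0$, and $f(0)\le0$ because the tip is the maximum. From $G\le V+\lambda x$ one obtains $g(x,1)\le f(\lambda)+\lambda x$ for all small $\lambda$. So $g(x,1)$ can vanish only at $x=-f'(0)$, and $g$ is negative in all directions but at most one.

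Choose $k$ such that $W_k$ contains that direction, and any $y\in C_k$. Then $\epsilon y\ge g$ for all small $\epsilon>0$: near the exceptional direction $y$ is positive, and elsewhere on the unit circle $g$ is bounded away from zero. All these $\epsilon y$ are supergradients, contradicting (P3).

In the two cases that remain, $G$ is differentiable at the tip in a frame chart, with a non-zero gradient in the closure of $C_k$. Since the seam points into the interior of $-W_k$, it follows that $g(\pm1,0)<0$. This will be used in sec. 4.3.

### 2.7 Behavior at the boundary

The coordinates $\zeta$ make the interior of $P$ a simply connected Riemann surface $\Sigma$. It is a disc, because it carries the non-constant positive superharmonic function $G$. With (2.6) this establishes (R1).

For a given edge, choose unimodular affine coordinates $(t,s)$ in which it is $0\le t\le\ell$, $s=0$, with $P$ at $s>0$. For small $\delta$, the trapezoid $0<s<\delta$ between the adjacent edges contains no nodes or shears. By app. A.4, $G$ has infinite slope at those edges. Hence $\zeta=G_t+is$ maps the trapezoid onto the whole strip $0<{\rm Im}\,\zeta<\delta$.

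As $s\to0$, $V$ tends to $\ell\max(-\lambda,0)$. The bounded harmonic function $t=-V_\lambda$ therefore has boundary value $0$ for $\lambda>0$ and $\ell$ for $\lambda<0$. Schwarz reflection gives

$$
b=-\frac\ell\pi\ln\zeta+\hat b(\zeta), \tag{2.17}
$$

with $\hat b$ holomorphic across the real axis and real on it. On the real axis $\kappa^2$ and $G$ vanish, with non-zero normal derivative away from $\zeta=0$ by Hopf's lemma. At $\zeta=0$ the differentials have residue $-\frac34i\alpha'\ell$. This is the charge $(p,q)=(-\ell,0)$ assigned to the edge.

The map from the strip into the disc $\Sigma$ approaches $\partial\Sigma$ as $s\to0$. By reflection it extends analytically to the real axis, with non-zero derivative. So each edge provides an arc of $\partial\Sigma$ on which (R2) holds.

These arcs cover $\partial\Sigma$. A sequence converging to a point of $\partial\Sigma$ has a subsequence $v_i$ converging to some $v\in\partial P$. It suffices to find an edge through $v$ whose $\lambda$ stays bounded along a further subsequence. If $v$ is interior to an edge, this follows from concavity.

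If $v$ is a vertex, consider the derivatives of $G$ at $v_i$ along the two edges, directed away from $v$. Both are bounded below, since $G$ is concave and non-negative. If both tended to $+\infty$, concavity would give

$$
G(v_i)\ge\nabla G(v_i)\cdot(v_i-v)\gg|v_i-v| .
$$

But in the coordinates of the edge starting at $v$, one has $G\le V(1,s)+t=O(|v_i-v|)$. This proves (R2) and completes (c).

### 2.8 Uniqueness

Let $G'$ vanish on $\partial P$ and satisfy (a) and (b). It is concave along the rays and stationary at the nodes, so it increases up to each node and decreases beyond it. In the frame chart it is $C^1$ at the tip, with gradient in the closure of $C_k$, so it is non-increasing along all other rays. By (P2) it is admissible, and $G\le G'$.

Conversely, $G$ is concave in every chart in which $G'$ is smooth. By (P1), $G-G'$ is superharmonic on the surface defined by $G'$. This extends across the nodes, where the difference is bounded. It vanishes on the boundary, so $G\ge G'$.

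## 3 5d SCFTs and holographic duals

The solutions carry the charges of a 5-brane junction on an O7⁻ with $j+4$ D7-branes, and are identified with its near-horizon limit. Following [2, 6], the SCFT associated with (2.7) has a deformation to

$$
[j+4]-USp(N(0))-SU(N(1))-\dots-SU(N(K-1))-[N(K)] , \tag{3.1}
$$

with Chern–Simons terms at the kinks of $a_++a_-$. The condition $N'(0)\le-j$ is the flavor bound for the $USp$ node.

The multiplicities of the punctures are $(1,1)$, $(1,1,1)$, $(2,2)$ and $(4,1)$ for $j=-4,\dots,-1$. The 7-branes thus carry non-abelian gauge fields only for $j=-2$ and $j=-1$, with algebras $\mathfrak{su}(2)^2$ and $\mathfrak{su}(4)$. This matches the flavor symmetry $\mathfrak{so}(2j+8)$ of the first node in (3.1).

### 3.1 $\perp^-_{N,M,j}$ theories

The junction of $N$ D5-branes and $M=2K$ NS5-branes on the orientifold, introduced in [6] for $j\ge0$, has $N(z)=N+j(K-z)$. Its polygon has two edges. For $j<0$, sec. 2.4 provides a two-pole solution whenever

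$$
N>\tfrac12|j|M , \tag{3.2}
$$

which is the condition for the $USp$ node to have positive rank. For the isolated O7⁻ the gauge theory is

$$
USp(N-4K)-SU(N-4K+4)-\dots-SU(N-4)-[N] . \tag{3.3}
$$

### 3.2 Discrete theta angle

Bergman and Zafrir [2] argued that the isolated O7⁻ has two variants, related by $T$, which correspond to the two theta angles of the $USp$ node. The total monodromy does not distinguish them, but the resolved solutions do.

The second variant has rays $(2k,1)$, and is obtained by applying sec. 2.4 to $TP$. Take $P$ symmetric under $x\to-x$, as one may for (3.3). For either set of rays, $G$ is then symmetric by uniqueness. So $I$ is a symmetric interval, and by sec. 2.6 it contains one or two slopes.

For odd slopes, $I$ must contain $\pm1$. The solution has a $[1,1]$ and a $[-1,1]$ 7-brane, exchanged by the reflection.

For even slopes, $I$ contains only $0$. There is a $[0,1]$ 7-brane on the axis and a $[2,1]$ 7-brane at the tip, and both are fixed by the reflection.

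For (3.3) the fixed line is the hyperbolic geodesic joining the two poles. The punctures lie off this line in the first case and on it in the second, so the two solutions are inequivalent.

## 4 Free energies

### 4.1 General expression

The holographic free energy is [19, 6]

$$
F_{S^5}=-\frac{32\pi^3}{9G_N}\int_\Sigma d^2w\,|\partial_w\mathcal G|^2,\qquad 16\pi G_N=(2\pi)^7\alpha'^4 .
$$

Integrate by parts using $\partial_w\partial_{\bar w}\mathcal G=-\kappa^2$. There are no boundary terms, since $\mathcal G$ vanishes on $\partial\Sigma$, is bounded at the punctures, and has a gradient that grows at most logarithmically. With (2.6) and $V_{\lambda\lambda}\,d\lambda\,dz=dx\,dz$, the result is

$$
F_{S^5}=-\frac{9\pi}{2}\int_PG\,dx\,dz . \tag{4.1}
$$

By (2.12), every admissible function gives an upper bound on $|F_{S^5}|$.

### 4.2 RG flows

Numerical evidence for a 5d F-theorem was given in [20] for junctions without 7-branes. For the present solutions two monotonicity statements can be proved.

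First, let $P'\subsetneq P$ be polygons with the same $j$ and the same tip, as for mass deformations that remove part of the grid diagram. The restriction of $G$ to $P'$ is admissible, so $G'\le G$ there. Since $G>0$ in the interior of $P$,

$$
|F_{S^5}(P',j)|<|F_{S^5}(P,j)| . \tag{4.2}
$$

Second, decouple one flavor of the $USp$ node, so that $j\to j-1$ at fixed $a_\pm$, with $-3\le j\le-1$. By the table in sec. 2.3, every ray for $j-1$ is a ray for $j$, with at least the same multiplicity. The inequality (2.8) also becomes weaker. By (P2), the solution for $j$ is therefore admissible for $j-1$. The two solutions differ, since each saturates its own version of (2.8). Hence

$$
|F_{S^5}(P,j-1)|<|F_{S^5}(P,j)| . \tag{4.3}
$$

### 4.3 Comparison with localization

For the $\perp^-_{N,M,j}$ theories, the zero-instanton saddle point equations of [6, 12] are solved, with rescaled eigenvalues $\lambda$, by

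$$
\varrho_0(\lambda,z)=\frac NM\,{\rm Re}\,{\rm sech}\frac{\pi\zeta}{M}-\frac j\pi\ln\Big|\tanh\frac{\pi\zeta}{2M}\Big| . \tag{4.4}
$$

The resulting free energy is [6]

$$
F_0=-\frac{189\,\zeta(3)}{32\pi^2}N^2M^2-\frac{27\,\beta(4)}{2\pi^3}\,jNM^3-\frac{837\,\zeta(5)}{128\pi^4}\,j^2M^4 , \tag{4.5}
$$

where $\zeta(3)$ and $\zeta(5)$ are zeta values and $\beta(4)={\rm Im\,Li}_4(i)$. For $j<0$ this saddle point is only formal, because $\varrho_0$ is negative near the origin. It will now be shown that nevertheless, for sufficiently large $N/M$,

$$
\big|F_{S^5}-F_0\big|\le31\,N^2M^2\,e^{-\pi N/(|j|M)} . \tag{4.6}
$$

The argument encloses $G$ between two functions built from a smoothed version of $\varrho_0$. A real shear brings $P$ to the form $|x|\le N(z)/2$. This preserves (2.3) and (2.8), and the positions of the rays will play no role.

**A positive density.** The function $\varrho_0$ is harmonic for $0<z<K$ and has $\int\varrho_0\,d\lambda=N(z)$. It equals $N\delta(\lambda)$ at $z=K$ and obeys $\partial_z\varrho_0=|j|\delta(\lambda)$ at $z=0$. Set

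$$
\Lambda=\frac{2M}{\pi}e^{-\pi N/(|j|M)},\qquad m=3\Lambda ,
$$

and let $\varrho_m$ be the average of $\varrho_0$ over shifts of $\lambda$ in $[-m,m]$.

On $z=0$ one has $\varrho_0=\frac NM\sigma-\frac{|j|}\pi{\rm artanh}\,\sigma$, with $\sigma={\rm sech}(\pi\lambda/M)$. This changes sign only once for $\lambda>0$. For $|\lambda|\le3m$ it equals $\frac{|j|}\pi\ln|\lambda/\Lambda|+o(1)$ as $N/M\to\infty$. So $\varrho_0>0$ for $|\lambda|\ge m$, and $\varrho_m>0$ for $|\lambda|\ge2m$. For $|\lambda|\le2m$, averaging the logarithm gives $\varrho_m\ge\frac{|j|}\pi(\ln3-1)+o(1)>0$. By the maximum principle, $\varrho_m>0$ for $0\le z<K$.

**Comparison functions.** Define

$$
V_m=\tfrac12\int|\lambda-\lambda'|\,\varrho_m(\lambda',z)\,d\lambda',\qquad G_m=\inf_\lambda\,(V_m+\lambda x). \tag{4.7}
$$

Then $V_m$ is harmonic, strictly convex in $\lambda$, and asymptotic to $N(z)|\lambda|/2$. By (2.4), $G_m$ is a concave solution of (2.3) for $z>0$. It vanishes on $|x|=N(z)/2$ and lies between $0$ and $V_m(0,K)=Nm/4$ on $z=K$. On the seam,

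$$
2\,\partial_zG_m=|j|\,|\lambda|_m,\qquad \lambda=\partial_xG_m . \tag{4.8}
$$

Here $|\lambda|_m$ is the average of $|\lambda|$ over the same shifts. It satisfies $|\lambda|\le|\lambda|_m\le|\lambda|+m/2$, with equality on the right at $\lambda=0$.

The function $G_m+\frac14|j|m(K-z)$ obeys (2.8) and has vanishing gradient at the tip. It decreases along all rays and is admissible by (P2), so it bounds $G$ from above.

For a lower bound, take $u=G_m-Nm/4-\epsilon(K-z)$ with $\epsilon>0$, which is non-positive on $\partial P$. By (P1), $u-G$ is subharmonic for $z>0$, so a positive maximum would be attained on $z=0$. It cannot be at the tip, where $G(x,0)$ has a concave corner by sec. 2.6 and $u(x,0)$ is differentiable.

At a pair of maxima $(\pm x,0)$, the $x$-derivatives of $u$ and $G$ would agree, and $u_z\le G_z$ would hold at both points. Adding the two inequalities, and using (4.8) and equality in (2.8) for $G$, gives $|j||\lambda|+2\epsilon\le|j||\lambda|$. This is impossible, so $u\le G$. Letting $\epsilon\to0$ and using $|j|K<N$,

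$$
|G-G_m|\le Nm/4 . \tag{4.9}
$$

**The integral.** Integration by parts in $x$ and then in $\lambda$ gives

$$
\int G_m\,dx=\frac12\int\Big(\frac{N(z)^2}{4}-(\partial_\lambda V_m)^2\Big)d\lambda=\frac14\iint\varrho_m(\lambda,z)\,\varrho_m(\lambda',z)\,|\lambda-\lambda'|\,d\lambda\,d\lambda' . \tag{4.10}
$$

Replacing $\varrho_m$ by $\varrho_0$ amounts to changing the kernel by at most $2m$. Since $\int|\varrho_0|\,d\lambda<2N$, the integral over $P$ changes by at most $2KmN^2$. The error from (4.9) is at most $KmN^2/4$.

To evaluate the integral for $\varrho_0$, expand in modes with $\omega_l=l\pi/M$,

$$
\varrho_0=\sum_{l\ \rm odd}R_l\,\frac{\omega_l}2\,e^{-\omega_l|\lambda|}\cos\omega_lz,\qquad R_l=\frac{4N}{l\pi}(-1)^{\frac{l-1}2}+\frac{4jM}{l^2\pi^2}.
$$

Then

$$
-\frac{9\pi}8\int_0^Kdz\iint\varrho_0\,\varrho_0\,|\lambda-\lambda'|=-\frac{27M^2}{64}\sum_{l\ \rm odd}\frac{R_l^2}{l}=F_0 . \tag{4.11}
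$$

The total error in (4.1) is at most $\frac{9\pi}2\cdot\frac94KmN^2=\frac{243}8N^2M^2e^{-\pi N/(|j|M)}$, which proves (4.6).

## 5 Discussion

Regular AdS₆ solutions were obtained for 5-brane junctions on an O7⁻ with $0$, $1$, $2$ or $3$ D7-branes. Together with [6], this covers every number of D7-branes on the orientifold. The regularity conditions did not have to be relaxed. What had to be given up is the assumption of commuting monodromies, and the polygon then determines where the resolved 7-branes sit.

Three limitations should be stated. Further D7-brane punctures away from the orientifold, which [6] allows for $j\ge0$, were not included, because their lines would cross the rays. Uniqueness was shown among solutions of the form (a), (b), not among all regular solutions with the same charges. And the agreement with localization was established only for the $\perp^-_{N,M,j}$ theories at large $N/M$.

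For $N/M$ of order one, the formal saddle point (4.4) is negative on a finite region, and instantons can be expected to contribute at leading order. A heuristic argument suggests how. At large charges the zero-instanton exponent takes the form $\frac{27\pi}4(\mathcal F[u]-\int_Pu)$, where $u$ collects the Coulomb branch parameters and $\mathcal F$ is the cubic prepotential. Suppose that instantons only replace $\mathcal F$ by the exact prepotential of the web, in the spirit of the matrix models of [7]. The saddle point equation then says that all faces of the web have unit area, which is (2.3), and homogeneity gives (4.1). Deriving this from the instanton sum remains open, as does the extension of (2.12) to arbitrary configurations of 7-branes.

## A Concave functions and the Monge–Ampère equation

### A.1 Standard results

The following facts are used for concave functions on planar domains [21].

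- **(M1)** Such a function has a second derivative almost everywhere, and $\det D^2u$ is the density of the absolutely continuous part of its Monge–Ampère measure. These measures converge weakly under locally uniform convergence. The condition $\det D^2u\ge1$ is thus preserved under such limits. It is also preserved under minima, since the Hessians of two concave functions agree almost everywhere on the set where the functions coincide.
- **(M2)** On a disc, (2.3) has a unique concave solution with given continuous boundary values, and it is smooth inside. If the boundary values are those of a concave $u$ with $\det D^2u\ge1$, the solution is at most $u$. Replacing $u$ by it inside the disc again gives a concave function.
- **(M3)** In two dimensions, $\det D^2u\ge1$ implies strict concavity in the interior.

### A.2 An admissible function

Let $\rho$ be homogeneous of degree one and equal to $1$ on $\partial P$. Set $f_1=1-\rho$ and $f_2=R^2-x^2-z^2$, with $R$ so large that $f_2>0$ on $P$. Both functions are concave on $P$ and across the seam, $f_1$ by the convexity of $P$ and $f_2$ by (2.8) with $j<0$. Both decrease along all rays.

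The same then holds for $u=\sqrt{f_1f_2}$, which by (P2) meets all concavity conditions. Where $\rho$ is linear, with $\xi=\nabla\ln(f_1/f_2)$,

$$
-D^2u=u\Big(\frac{\mathbb 1}{f_2}+\frac14\,\xi\xi^T\Big),\qquad\det D^2u=\frac{f_1}{f_2}+\frac{f_1}{4}|\xi|^2 .
$$

The second term diverges as $f_1\to0$, so the determinant has a positive lower bound. A constant multiple of $u$ is therefore admissible, and it vanishes on $\partial P$.

### A.3 Cutting off a corner

Let $u$ be strictly concave, with a segment of supergradients at the origin that lies in an open set $U$. Subtract an affine function and choose unimodular coordinates $(\xi,\eta)$ such that $u(0)=0$ and the segment has end points $(\pm\epsilon,0)$. Then $u\le-\epsilon|\xi|$.

Fix a small $\delta<\epsilon$. By strict concavity there is $\gamma>0$ with $u\le-\gamma$ for $|\eta|=\delta$, $|\xi|\le\delta$. On the box $|\xi|\le\epsilon/A$, $|\eta|\le\delta$, take

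$$
\psi=-\frac A2\xi^2-\frac{\eta^2}{2A}-\frac{\epsilon^2-\delta^2}{4A}.
$$

Then $\det D^2\psi=1$ and $\psi(0)<u(0)$. Throughout the box $\psi>-\epsilon^2/A$. So $\psi>u$ on the sides $|\xi|=\epsilon/A$, and for large $A$ also on $|\eta|=\delta$. The gradient of $\psi$ lies in $[-\epsilon,\epsilon]\times[-\delta/A,\delta/A]$, which is contained in $U$ for large $A$.

### A.4 Slope at an edge

Let $t=s=0$ be an interior point of an edge $s=0$. On a small box $|t|\le a$, $0\le s\le\delta$, where $G$ is smooth for $s>0$, consider

$$
\chi=\epsilon\,(a^2-t^2)\,s\sqrt{\ln(1/s)}-Cs .
$$

For large $C$ one has $\chi\le0\le G$ on the boundary of the box. For small $\epsilon$,

$$
\det D^2\chi\le\chi_{tt}\chi_{ss}=\epsilon^2(a^2-t^2)\Big(1+\frac1{2\ln(1/s)}\Big)<1 .
$$

At an interior maximum of $\chi-G$ one would have $D^2\chi\le D^2G<0$, and hence $\det D^2\chi\ge1$. Therefore $G\ge\chi$, and $G/s\to\infty$ as $s\to0$, uniformly near $t=0$.
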